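\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cp}{\mathrm{C}_\mathrm{p}}
\newcommand{\FU}{Fr\'echet--Urysohn}
\newcommand{\Gd}{G$_\delta$}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
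\newcommand{\x}{\times}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\seq}[2]{\langle\,#1 : #2\,\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[$\gamma$ spaces under forcing axioms]{The structure and the products of $\gamma$~spaces\\ under forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for small sets of real numbers: the Open Coloring Axiom (OCA) implies that
all Hurewicz sets of strong measure zero, and all finite products of such sets, are weakly \Gd-concentrated.
Together with complementary results from Martin's Axiom (MA), this gives the following.
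\begin{enumerate}
\item Answering a question of Miller, MA does not imply that there is a Borel $\gamma$ set of cardinality continuum.
Under OCA$+$MA, \emph{every} set of reals of cardinality continuum parametrizes a Borel family of null sets with
nonnull union, and a Borel family of meager sets with nonmeager union.
\item Under OCA$+$MA, all finite products of $\gamma$ sets are Rothberger. This is optimal in the Scheepers Diagram:
MA gives two $\gamma$ sets whose product is not Hurewicz.
\item Answering a question of Miller, Tsaban and Zdomskyy, MA$_{\aleph_1}$ implies that every set of reals of
cardinality $\aleph_1$ is productively $\gamma$, although its function space is not productively \FU{}.
\end{enumerate}
We also show that the Barman--Dow theorem on products of countable \FU{} spaces does not extend to three factors.
\end{abstract}

\maketitle

\section{Introduction}

Gerlits and Nagy~\cite{GN} showed that the space $\Cp(X)$ of continuous real functions on $X$, with pointwise
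convergence, is \FU{} exactly when $X$ has a covering property that they named $\gamma$.
There are two classic ways to construct $\gamma$ sets of reals of cardinality continuum, and both appear in~\cite{GM}.
The first uses a tower of sets of natural numbers. It needs only Martin's Axiom, and its sets cluster around a countable set.
The second, due to Todor\v{c}evi\'c, uses an Aronszajn tree of perfect sets, and needs at least the Continuum Hypothesis.
It produces objects of a different kind: sets all of whose subsets are $\gamma$~\cite{GM}, sets that are $\gamma$ for
Borel covers~\cite{Brendle, Miller} and, in the work of Miller, Tsaban and Zdomskyy~\cite{MTZ},
two $\gamma$ sets whose product is not even Menger.

We prove that objects of the second kind cannot be obtained from Martin's Axiom.
Under the Open Coloring Axiom, every $\gamma$ set has a weak form of the concentration seen in the tower examples,
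and so does every finite product of $\gamma$ sets.
We then determine which covering properties survive in these products.

All spaces are Tychonoff. By a \emph{set of reals} we mean a subspace of the Cantor space $\Cantor$.
Every separable metrizable Rothberger space is zero-dimensional, and thus homeomorphic to such a set.
An \emph{$\omega$-cover} of a space $X$ is a family of sets such that each finite subset of $X$ lies in one of them.
It is convenient to allow a member to contain all of $X$.
The space $X$ is a \emph{$\gamma$~space} if every open $\omega$-cover of $X$ contains a sequence $\seq{U_n}{n\in\N}$
such that each point of $X$ is in almost all (that is, all but finitely many) $U_n$.
Equivalently~\cite{GN}, given open $\omega$-covers $\cU_0,\cU_1,\dots$, such a sequence can be chosen with $U_n\in\cU_n$.
A \emph{$\gamma$ set} is a set of reals that is a $\gamma$~space. It is a \emph{Borel $\gamma$ set} if the defining condition
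holds for all countable $\omega$-covers by Borel sets.

A space $X$ has one of the following properties if the corresponding selection is possible for every sequence
$\seq{\cU_n}{n\in\N}$ of open covers of $X$.
\begin{description}
\item[Menger] There are finite $\cF_n\sub\cU_n$ such that $\bigcup_n\cF_n$ covers $X$.
\item[Hurewicz] There are finite $\cF_n\sub\cU_n$ such that each point is in $\bigcup\cF_n$ for almost all $n$.
\item[Rothberger] There are $U_n\in\cU_n$ such that $\set{U_n}{n\in\N}$ covers $X$.
\end{description}
The selection principles $\sfin(\Om,\Om)$ and $\sone(\Om,\Om)$ are equivalent to being Menger, respectively Rothberger,
in all finite powers~\cite{JMSS, Sakai}.
Figure~\ref{fig} shows the part of the Scheepers Diagram~\cite{JMSS} that concerns us.
A set of reals that is both Hurewicz and Rothberger is a \emph{Gerlits--Nagy set}; this is property (*) of~\cite{GN},
by~\cite{NSW}. Every $\gamma$ set is a Gerlits--Nagy set.

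\begin{figure}[!htp]
\[
\xymatrix@R=12pt{
\text{Hurewicz}\ar[rr] & & \text{Menger}\\
& \sfin(\Om,\Om)\ar[ur]\\
\gamma\ar[uu]\ar[r] & \sone(\Om,\Om)\ar[u]\ar[r] & \text{Rothberger}\ar[uu]
}
\]
\caption{A part of the Scheepers Diagram}\label{fig}
\end{figure}

We use two standard facts about a set $X\sub\Cantor$, both available in~\cite{JMSS}.
\begin{itemize}
\item[(H1)] If $X$ is Hurewicz and $G\supseteq X$ is a \Gd{} set, then there is a $\sigma$-compact set $L$ with $X\sub L\sub G$.
\item[(H2)] $X$ is Hurewicz if and only if every continuous image of $X$ in $\NN$ is bounded with respect to eventual dominance $\le^*$.
\end{itemize}

The cardinals $\fp$, $\fb$, $\addN$ and $\fc$ are as in~\cite{Blass}. Martin's Axiom (MA) makes all of them equal.
Todor\v{c}evi\'c's \emph{Open Coloring Axiom} (OCA) is the following assertion.
\begin{quote}
Every open graph on a separable metrizable space either has an uncountable complete subgraph,
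or its vertex set is a countable union of independent sets.
\end{quote}
OCA implies that $\fb=\aleph_2$. The conjunction OCA$+$MA follows from the Proper Forcing Axiom (PFA),
and is consistent relative to ZFC alone~\cite{Tod89}. It implies that $\fc=\aleph_2$.

Section~\ref{sec:main} contains the structure theorem.
In Section~\ref{sec:borel} we apply it to Borel $\gamma$ sets and to the additivity of measure and category,
and in Section~\ref{sec:roth} to products.
Section~\ref{sec:nonhur} shows that the product theorem is optimal.
Section~\ref{sec:small} deals with productively $\gamma$ sets, and Section~\ref{sec:cp} with function spaces and groups.

\section{Hurewicz sets of strong measure zero are weakly concentrated}\label{sec:main}

A set of reals is \emph{concentrated} on a countable set $Q$ if every neighborhood of $Q$ contains all but countably many of its points.
Besicovitch~\cite{Bes} observed that such sets have strong measure zero.
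The following weak form of concentration comes from the work of Repov\v{s} and Zdomskyy~\cite{RZLaver, ZMiller}.

\begin{defn}
A space $X$ is \emph{weakly \Gd-concentrated} if the following holds.
Whenever $\cG$ is a family of \Gd{} subsets of $X$ and every countable subset of $X$ is contained in a member of $\cG$,
the space $X$ is covered by at most $\aleph_1$ members of $\cG$.
\end{defn}

By analyzing names for reals, these authors obtained concentration of this kind for Hurewicz sets in the Laver model,
and for Menger sets in the Miller model; see also~\cite{ZSurvey}.
Neither statement is compatible with MA and $\fc>\aleph_1$.
Indeed, MA gives a \emph{generalized Sierpi\'nski set}, a set of cardinality $\fc$ that meets each null set in fewer than $\fc$ points.
This set is Hurewicz, and it is not covered by $\aleph_1$ null \Gd{} sets.
We show that, under OCA, strong measure zero removes the obstruction.

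\begin{thm}[OCA]\label{thm:wc}
Every finite product of Gerlits--Nagy sets is weakly \Gd-concentrated.
\end{thm}

The theorem follows from a more general one.
For a finite binary sequence $t$, let $[t]=\set{x\in\Cantor}{t\sub x}$.
Addition in $\Cantor$ is coordinatewise modulo $2$, and $\Fin$ is the countable subgroup of eventually zero sequences.

\begin{defn}
Let $f\in\NN$. A set $L\sub\Cantor$ is \emph{$f$-small} if there are sequences $t_k$ of length $f(k)$, for $k\in\N$,
such that each point of $L$ is in $[t_k]$ for infinitely many $k$.
A set has \emph{strong measure zero} if it is $f$-small for all $f$.
It has \emph{sharp measure zero} if, for each $f$, it is contained in a $\sigma$-compact $f$-small set.
\end{defn}

If $f\le^* g$, then every $g$-small set is $f$-small. Rothberger sets have strong measure zero.
Sharp measure zero was introduced by Zindulka~\cite{Zin}, who proved that a set $X\sub\Cantor$ has this property if and only if it is
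\emph{meager-additive}, that is, $X+M$ is meager for all meager sets $M$. Our proofs do not use this equivalence.

\begin{thm}[OCA]\label{thm:main}
Let $X\sub\Cantor$ be a set of sharp measure zero.
Let $\cG$ be a family of \Gd{} subsets of $\Cantor$ such that every countable subset of $\Cantor$ is contained in a member of $\cG$.
Then there is a sequence $\seq{G_\alpha}{\alpha<\omega_1}$ in $\cG$ such that each point of $X$ is in all but countably many $G_\alpha$.
\end{thm}

We will apply OCA to the disjointness graph on a family of compact sets.
The first lemma describes the independent sets of this graph.
Its proof elaborates the classic argument that perfect sets do not have strong measure zero.

\begin{lem}\label{lem:linked}
Let $\cC$ be a family of nonempty compact subsets of $\Cantor$, any two of which intersect.
Then at least one of the following assertions holds.
\begin{enumerate}
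\item There is a countable set that meets every member of $\cC$.
\item There is $f\in\NN$ such that no member of $\cC$ is $f$-small.
\end{enumerate}
\end{lem}
\begin{proof}
Call a family of sets \emph{pierced} if some countable set meets all of its members.
Countable unions of pierced families are pierced.
Assume that $\cC$ is not pierced. For a clopen set $W$, let
\[\cC(W)=\set{C\in\cC}{C\cap W=\emptyset},\]
and call $W$ \emph{good} if $\cC(W)$ is not pierced.
The empty set is good, and so is every clopen subset of a good set.

Let $W$ be good and $e\in\Cantor$. As the members of $\cC$ are closed,
\[\cC(W)\sub\set{C\in\cC}{e\in C}\cup\bigcup_n\cC(W\cup[e\rest n]).\]
The first family on the right is pierced. Hence $W\cup[e\rest n]$ is good for some $n$.
By the compactness of $\Cantor$, there is a number $m(W)$ such that $W\cup[t]$ is good for all $t$ of length at least $m(W)$.

Define $f(k)$ by recursion, as the maximum of the numbers $m(\bigcup_{j<k}[t_j])$ over the finitely many choices of
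sequences $t_j$ of length $f(j)$, for $j<k$. By induction, all these unions are good.

Suppose that a set $C\in\cC$ is $f$-small. Being compact, it is contained in one of these unions $W$.
Since $W$ is good, the family $\cC(W)$ is nonempty. Its members are disjoint from $C$, a contradiction.
\end{proof}

The second lemma replaces a $\sigma$-compact set by a single compact set, at the cost of finite modifications.

\begin{lem}\label{lem:fin}
\mbox{}
\begin{enumerate}
\item For each nonempty $\sigma$-compact set $L\sub\Cantor$, there is a compact set $C$ with $C+\Fin=L+\Fin$.
\item If $X$ has sharp measure zero and $f\in\NN$, then there is a $\sigma$-compact set $L\supseteq X$ such that $L+\Fin$ is $f$-small.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $L=\bigcup_nK_n$ with each $K_n$ compact, and fix $z\in L$.
Let $K'_n$ be obtained by replacing the first $n$ coordinates of each point of $K_n$ by those of $z$.
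Then $K'_n$ is a compact subset of $[z\rest n]$, and the set $C=\{z\}\cup\bigcup_nK'_n$ is as required.

(2) Fix a bijection $b\colon\N\x\N\to\N$ and an enumeration $\Fin=\set{s_i}{i\in\N}$.
Let $g(k)=\max_{i\le k}f(b(i,k))$. Take a $\sigma$-compact $g$-small set $L\supseteq X$, with witnesses $t_k$.
For $i\le k$, let $t'_{b(i,k)}$ consist of the first $f(b(i,k))$ terms of $t_k+s_i$. Choose the remaining sequences $t'_j$ arbitrarily.
For $x\in L$ and $i\in\N$, we have $x+s_i\in[t'_{b(i,k)}]$ for infinitely many $k$.
\end{proof}

The use of finite modifications at the end of the next proof follows Todor\v{c}evi\'c's treatment of gaps under OCA~\cite{Tod89}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a member of $\cG$ contains $X$, let all $G_\alpha$ be equal to it. Assume that there is no such member.

Let $Q\sub\Cantor$ be countable, and $f\in\NN$.
Choose a set $G\in\cG$ containing $Q+\Fin$, and a $\sigma$-compact set $L\supseteq X$ such that $L+\Fin$ is $f$-small.
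The set $L\sm G$ is nonempty and $\sigma$-compact. Let $C(Q,f)$ be a compact set with
\[C(Q,f)+\Fin=(L\sm G)+\Fin.\]
Then $C(Q,f)$ is nonempty and $f$-small. It is disjoint from $Q$, because $L\sm G$ is disjoint from $Q+\Fin$.
Moreover, $X\sm G\sub C(Q,f)+\Fin$.

Let $\cC$ be the family of all sets $C(Q,f)$. For each $C\in\cC$, fix a set $G_C\in\cG$ such that
\begin{equation}\label{eq:GC}
X\sm G_C\sub C+\Fin.
\end{equation}
With the Vietoris topology, $\cC$ is a separable metrizable space.
Join two members of $\cC$ by an edge if they are disjoint. This graph is open.

Suppose that $\cC=\bigcup_n\cC_n$, where each $\cC_n$ is independent. Apply Lemma~\ref{lem:linked} to each $\cC_n$.
It provides either a countable set $Q_n$ meeting all members of $\cC_n$, or a function $f_n$ such that no member of $\cC_n$ is $f_n$-small.
Let $Q$ be the union of the sets $Q_n$ so obtained, and let $f$ eventually dominate the functions $f_n$ so obtained.
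Then $C(Q,f)$ belongs to no $\cC_n$, a contradiction.

By OCA, there are pairwise disjoint sets $C_\alpha\in\cC$, for $\alpha<\omega_1$. Let $G_\alpha=G_{C_\alpha}$, and let $x\in X$.
If $x\notin G_\alpha$ then, by~\eqref{eq:GC}, the set $C_\alpha$ meets the countable set $x+\Fin$.
This happens for only countably many $\alpha$.
\end{proof}

To pass to products, identify $\Cantor\x\Cantor$ with $\Cantor$ by interleaving coordinates.
The following lemma is known~\cite{Zin}. We include its short proof.

\begin{lem}\label{lem:sharp}
\mbox{}
\begin{enumerate}
\item Every Hurewicz set of strong measure zero has sharp measure zero.
\item The product of two sets of sharp measure zero has sharp measure zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The points that are in infinitely many of the sets $[t_k]$ form a \Gd{} set. Apply (H1).

(2) Let $X$ and $Y$ have sharp measure zero, and let $f\in\NN$.
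Take an increasing union $L=\bigcup_jK_j\supseteq X$ of compact sets that is $f$-small, with witnesses $t_k$.
By compactness, there is a partition of $\N$ into consecutive nonempty finite intervals $B_j$ with $K_j\sub\bigcup_{k\in B_j}[t_k]$.
Let $g(j)=\max_{k\in B_j}f(k)$, and take a $\sigma$-compact $g$-small set $L'\supseteq Y$, with witnesses $s_j$.
For $k\in B_j$, the set $[t_k]\x[s_j]$ is contained in a set $[u_k]$ with $u_k$ of length $f(k)$.
If $(x,y)\in L\x L'$, then there are infinitely many $j$ with $x\in K_j$ and $y\in[s_j]$.
For each such $j$, there is $k\in B_j$ with $(x,y)\in[u_k]$. Thus, $L\x L'$ is $f$-small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
Let $X=X_1\x\dots\x X_n$ be a product of Gerlits--Nagy sets.
By Lemma~\ref{lem:sharp}, it has sharp measure zero in $(\Cantor)^n\cong\Cantor$.
Let $\cG$ be a family of \Gd{} subsets of $X$ such that each countable subset of $X$ lies in one of them.
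Let $\cG'$ be the family of all \Gd{} sets $G\sub(\Cantor)^n$ with $G\cap X\in\cG$.
By Theorem~\ref{thm:main}, it suffices to show that each countable set $Q\sub(\Cantor)^n$ is contained in a member of $\cG'$.

Choose $G\in\cG'$ containing $Q\cap X$. Let $Q_i$ be the projection of $Q$ on the $i$th coordinate.
By (H1), there are $\sigma$-compact sets $L_i\supseteq X_i$ disjoint from $Q_i\sm X_i$.
The complement $H$ of $L_1\x\dots\x L_n$ is a \Gd{} set that contains $Q\sm X$ and is disjoint from $X$.
Then $Q\sub G\cup H\in\cG'$.
\end{proof}

\section{Martin's Axiom does not provide large Borel $\gamma$ sets}\label{sec:borel}

Every set of reals of cardinality less than $\fp$ is a Borel $\gamma$ set.
MA gives $\gamma$ sets of cardinality $\fc$~\cite{GM}, and the Continuum Hypothesis gives Borel $\gamma$ sets of cardinality
$\fc$~\cite{Brendle, Miller, MTZ}. This led to the following problem.

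\begin{prob}[Miller~\cite{Miller}]\label{prob:miller}
Does Martin's Axiom imply that there is a Borel $\gamma$ set of cardinality $\fc$?
\end{prob}

The answer is negative, for a reason that applies to much wider classes of sets.
A set $X\sub\Cantor$ is a \emph{$\lambda'$-set} if, for each countable $Q\sub\Cantor$, there is a \Gd{} set $G\supseteq Q$ with $G\cap X\sub Q$.

\begin{thm}[OCA]\label{thm:lambda}
Every $\lambda'$-set of sharp measure zero has cardinality at most $\aleph_1$.
In particular, this bound holds for every set of strong measure zero whose co-countable subsets are all Hurewicz.
\end{thm}
\begin{proof}
For the first assertion, apply Theorem~\ref{thm:main} to the family of all \Gd{} sets that have countable intersection with the given set.

Let $X$ be as in the second assertion. By Lemma~\ref{lem:sharp}, it has sharp measure zero.
Let $Q\sub\Cantor$ be countable. By (H1), there is a $\sigma$-compact set $L$ with $X\sm Q\sub L\sub\Cantor\sm Q$.
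The complements of these sets $L$ show that $X$ is a $\lambda'$-set.
\end{proof}

Pawlikowski and Rec\l{}aw~\cite{PR} associated a class of small sets with each cardinal in Cicho\'n's diagram.
Items (5) and (6) below define the classes associated with the additivities of category and measure.
For $B\sub\Cantor\x\Cantor$, we write $B_x=\set{y}{(x,y)\in B}$.

\begin{cor}[OCA$+$MA]\label{cor:equiv}
For a set of reals $X$, the following assertions are equivalent.
\begin{enumerate}
\item $|X|<\fc$.
\item $X$ is a Borel $\gamma$ set.
\item Every subset of $X$ is a $\gamma$ set.
\item $X$ has strong measure zero, and every Borel image of $X$ in $\NN$ is bounded.
\item For each Borel set $B$ with meager sections $B_x$, the set $\bigcup_{x\in X}B_x$ is meager.
\item For each Borel set $B$ with null sections $B_x$, the set $\bigcup_{x\in X}B_x$ is null.
\end{enumerate}
\end{cor}
\begin{proof}
As $\fp=\addN=\fc$, assertion (1) implies (2), (3) and (6).
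The implications from (6) to (5) and from (5) to (4) are theorems of ZFC~\cite{PR}.
Borel images of a Borel $\gamma$ set are $\gamma$ spaces, hence Hurewicz and Rothberger. Thus, (2) implies (4).

Assume (3) or (4). Then $X$ has strong measure zero, and all co-countable subsets of $X$ are Hurewicz.
In the case of (4), this follows from (H2), since a continuous map on a co-countable subset of $X$ extends to a Borel map on $X$.
By Theorem~\ref{thm:lambda}, $|X|\le\aleph_1<\fc$.
\end{proof}

This solves Problem~\ref{prob:miller}. It also shows that Todor\v{c}evi\'c's hereditarily $\gamma$ set of cardinality $\fc$
cannot be obtained from MA.
Both conditions in (4) are needed. Under MA, generalized Luzin sets have strong measure zero,
and generalized Sierpi\'nski sets have only bounded Borel images.

\begin{rem}
OCA cannot be replaced by $\fc=\aleph_2$ in Corollary~\ref{cor:equiv}.
Let $X$ be the Cantor space of a ground model with $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
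In the usual finite support iteration of length $\omega_2$ for MA, include a step for each countable Borel $\omega$-cover of $X$
that appears along the way. This step is the $\sigma$-centered poset that builds a sequence from the cover, with side conditions
promising that finitely many points of $X$ belong to all later terms.
In the final model, MA holds and $X$ is a Borel $\gamma$ set of cardinality $\fc=\aleph_2$.
\end{rem}

\section{Products of $\gamma$ sets have Rothberger's property}\label{sec:roth}

Under the Continuum Hypothesis, there are two $\gamma$ sets whose product is not Menger,
and a Gerlits--Nagy set whose square is not Menger~\cite[Theorems 3.2 and 4.2]{MTZ}.
The authors of~\cite{MTZ} ask how much of this hypothesis is needed.
They deduce from a theorem of Barman and Dow~\cite{BD} that, under PFA, the product of two $\gamma$ sets satisfies $\sfin(\Om,\Om)$.
They state this for all finite products~\cite[Theorem 6.3]{MTZ}, but we will see in Section~\ref{sec:cp} that this route is not available for three factors.

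The structure theorem gives the result for any finite number of factors. It also gives a stronger conclusion, for a larger class of sets.

\begin{thm}[OCA]\label{thm:prod}
Let $X$ be a finite product of Gerlits--Nagy sets.
\begin{enumerate}
\item $X$ satisfies $\sfin(\Om,\Om)$. Moreover, $X\x Y$ is Menger for each Hurewicz set of reals $Y$.
\item If $\addN>\aleph_1$, then $X$ satisfies $\sone(\Om,\Om)$.
\end{enumerate}
\end{thm}

Finite powers of $X$ are again finite products of Gerlits--Nagy sets, and OCA implies that $\fb>\aleph_1$.
Thus, the theorem follows from Theorem~\ref{thm:wc} and the next lemma.
The argument for its first item is that of Repov\v{s} and Zdomskyy~\cite{RZLaver}.

\begin{lem}\label{lem:wcprod}
Let $X\sub\Cantor$ be weakly \Gd-concentrated.
\begin{enumerate}
\item If $\fb>\aleph_1$, then $X\x Y$ is Menger for each Hurewicz set of reals $Y$.
\item If $\addN>\aleph_1$, then $X$ is Rothberger.
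\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $X$ is nonempty.

(1) It suffices to consider open covers $\set{U^n_m}{m\in\N}$ of $X\x Y$ that increase with $m$.
Let $Q=\set{q_i}{i\in\N}\sub X$. Put $W^n_m=X\cap\bigcup_{i\le n}[q_i\rest m]$,
and let $V^n_m$ be the union of all open sets $V\sub Y$ with $W^n_m\x V\sub U^n_m$.
For each $n$, the sets $V^n_m$ increase with $m$ and cover $Y$.
Choose $f_Q\in\NN$ such that each point of $Y$ is in $V^n_{f_Q(n)}$ for almost all $n$.
Let $G_Q$ be the set of points that are in $W^n_{f_Q(n)}$ for infinitely many $n$.
This is a \Gd{} subset of $X$ containing $Q$, and each point of $G_Q\x Y$ is in $U^n_{f_Q(n)}$ for infinitely many $n$.

Cover $X$ by at most $\aleph_1$ sets $G_Q$, and let $f$ eventually dominate the corresponding functions $f_Q$.
Then the sets $U^n_{f(n)}$ cover $X\x Y$.

(2) Let $\seq{\cU_n}{n\in\N}$ be a sequence of open covers of $X$. Partition $\N$ into sets $J_j$ with $|J_j|=2^j$.
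Let $T_j$ be the set of finite sequences $t$ such that, for each $n\in J_j$, the set $[t]\cap X$ is contained in a member of $\cU_n$.
Enumerate a nonempty countable set $Q\sub X$ as $\set{q_j}{j\in\N}$, listing each point infinitely often.
Let $g_Q(j)\in T_j$ be an initial segment of $q_j$.
The set $G_Q$ of points of $X$ that are in $[g_Q(j)]$ for infinitely many $j$ is a \Gd{} subset of $X$ containing $Q$.

Cover $X$ by at most $\aleph_1$ sets $G_Q$.
By Bartoszy\'nski's characterization of $\addN$~\cite{BarJu}, there are sets $S_j\sub T_j$ with $|S_j|\le 2^j$ such that
each of the corresponding functions satisfies $g_Q(j)\in S_j$ for almost all $j$.
The sets $[t]$ with $t\in\bigcup_jS_j$ therefore cover $X$.
Assign distinct indices $n\in J_j$ to the elements $t\in S_j$, and choose $U_n\in\cU_n$ containing $[t]\cap X$.
\end{proof}

We obtain a converse to Besicovitch's observation, for Hurewicz sets.

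\begin{cor}[OCA$+$MA]
A Hurewicz set of reals is Rothberger if and only if it is weakly \Gd-concentrated.
In this case, all of its finite powers are Rothberger.\qed
\end{cor}

\begin{prob}
Does OCA alone imply that products of $\gamma$ sets are Rothberger?
\end{prob}

\section{A product of $\gamma$ sets need not have Hurewicz's property}\label{sec:nonhur}

Pairs of $\gamma$ sets with a non-Hurewicz product exist under the Continuum Hypothesis~\cite{MTZ},
and in the Miller model, where they are inherited from the ground model~\cite{RZgamma}.
In view of the preceding sections, one might expect OCA$+$MA to exclude them.
The following construction uses no Aronszajn tree, and works under MA.

\begin{thm}[$\fp=\fc$]\label{thm:nonhur}
There are $\gamma$ sets $X_0$ and $X_1$ such that $X_0\x X_1$ is not Hurewicz.
\end{thm}

Identify $\Cantor$ with $P(\N)$.
As in~\cite[Lemma 1.2]{GM}, we handle a cover of $X_0$ by restricting the behavior of all future points of $X_0$ on a sequence of long intervals.
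The restriction makes a part of these intervals unavailable to $X_0$, and we put that part into $X_1$.

\begin{defn}
A \emph{pattern} is a sequence $\pi=\seq{(I_k,H_k)}{k\in\N}$, where the sets $I_k$ are nonempty finite intervals with $\max I_k<\min I_{k+1}$,
and each $H_k\sub P(I_k)$ contains $\emptyset$ and is closed under unions.
Its \emph{region} is $R_\pi=\bigcup_kI_k$.
A set $x\sub\N$ \emph{obeys} $\pi$ if $x\cap I_k\in H_k$ for almost all $k$.
A subset $v$ of an interval $I$ \emph{fits $\pi$ on $I$} if $v\cap I_k\in H_k$ whenever $I_k\sub I$.
\end{defn}

The sets that obey a pattern are closed under finite unions and finite modifications.

\begin{proof}[Proof of Theorem~\ref{thm:nonhur}]
In a recursion of length $\fc$, we enlarge sets $X_0,X_1\sub P(\N)$ and families of patterns $\Pi_0,\Pi_1$.
At stage $\xi$, they have cardinality at most $|\xi|+\aleph_0$, and the following conditions hold for $i=0,1$.
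\begin{enumerate}
\item $X_i$ contains $\Fin$, and is closed under finite unions and finite modifications.
\item Each member of $X_i$ obeys each member of $\Pi_i$.
\item Each finite union of regions of patterns from $\Pi_0\cup\Pi_1$ is co-infinite, and each member of $X_i$ is almost contained in such a union.
\item For each finite $\Phi\sub\Pi_i$, there is a set $e\sub\N$ that obeys all members of $\Phi$, such that $\N\sm e$ is contained in a member of $X_{1-i}$.
\end{enumerate}
The set $e$ in (4) is not required to be in $X_i$.
Begin with $X_i=\Fin$ and $\Pi_i=\emptyset$, and take unions at limit stages.

Enumerate in order type $\fc$ all triples $(i,\cU,f)$, where $i\in\{0,1\}$, $\cU$ is a countable family of open subsets of $P(\N)$, and $f\in\NN$.
Consider the step for $(i,\cU,f)$. By symmetry, assume that $i=0$.
If $\cU$ is not an $\omega$-cover of the present set $X_0$, replace it by $\{P(\N)\}$.

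A \emph{block} is a quadruple $(I,H,U,v)$ with the following properties:
\begin{itemize}
\item $I=[a,b)$, where $b>\max\{a,f(a)\}$;
\item $H\sub P(I)$ contains $\emptyset$ and is closed under unions;
\item $U\in\cU$, and $U$ contains every set $x$ with $x\cap I\in H$;
\item $v\sub I$, and $v\cup\bigcup H=I$.
\end{itemize}
There are only countably many blocks.

\begin{claim}
Let $F\sub X_0$, $\Phi_0\sub\Pi_0$ and $\Phi_1\sub\Pi_1$ be finite, and let $n\in\N$. There is a block such that:
\begin{enumerate}
\item[(a)] $a\ge n$, and $a,b\notin R_\sigma$ for all $\sigma\in\Phi_0\cup\Phi_1$;
\item[(b)] $x\cap I\in H$ for all $x\in F$;
\item[(c)] $\bigcup H$ fits each member of $\Phi_0$ on $I$, and $v$ fits each member of $\Phi_1$ on $I$.
\end{enumerate}
\end{claim}
\begin{proof}
Apply (4) to $\Phi_1$, to obtain a set $e$.
Enlarge $F$ within $X_0$ so that it contains $\emptyset$, is closed under unions, and $e\cup\bigcup F=\N$.
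The set $\bigcup F$ obeys all members of $\Phi_0$, and $e$ obeys all members of $\Phi_1$.
By (3), there is $a\ge n$ outside the regions of these patterns, and above the finitely many intervals on which these obediences fail.

The set $F'=\set{t\cup(x\sm[0,a))}{t\sub[0,a),\ x\in F}$ is a finite subset of $X_0$. Take $U\in\cU$ containing it.
Choose $b>\max\{a,f(a)\}$ outside the same regions, so large that $U$ contains every set that agrees below $b$ with a member of $F'$.
Let $I=[a,b)$, $H=\set{x\cap I}{x\in F}$, and $v=e\cap I$.
\end{proof}

The sets of blocks described in the claim are infinite, and they form a downward directed family of cardinality less than $\fp$.
Hence there is a sequence of blocks $(I_k,H_k,U_k,v_k)$, with $I_k=[a_k,b_k)$, such that each instance of (a)--(c) holds for almost all $k$.
Passing to a subsequence, assume that $b_k<a_{k+1}$ for all $k$. Let
\[\pi=\seq{(I_k,H_k)}{k\in\N},\qquad x^*=\bigcup_k\bigcup H_k,\qquad y^*=\bigcup_kv_k.\]
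Then $x^*\cup y^*=R_\pi$. Add $\pi$ to $\Pi_0$, $x^*$ to $X_0$ and $y^*$ to $X_1$, and close under the operations in (1).

We verify (2)--(4). Let $\sigma$ be an earlier pattern.
An interval that meets $I_k$ and is not contained in $I_k$ must contain $a_k$ or $b_k$. Thus, by (a):
\begin{equation}\label{eq:nest}
\text{almost every interval of $\sigma$ is contained in some $I_k$ or is disjoint from $R_\pi$.}
\end{equation}
By~\eqref{eq:nest} and (c), the set $x^*$ obeys the earlier members of $\Pi_0$, and $y^*$ obeys the members of $\Pi_1$.
The set $x^*$ obeys $\pi$, and so do the earlier members of $X_0$, by (b). This proves (2).
The infinite set $\set{b_k}{k\in\N}$ is almost disjoint from every region, including $R_\pi$. This proves (3).

Condition (4) needs checking only for families $\Phi\cup\{\pi\}$, with $\Phi$ a finite subset of the earlier $\Pi_0$.
Let $e$ obey the members of $\Phi$, with $\N\sm e\sub y\in X_1$. Put $e'=(e\sm R_\pi)\cup x^*$.
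This set obeys $\pi$. By~\eqref{eq:nest}, it agrees with $e$ or with $x^*$ on almost every interval of each member of $\Phi$,
so it obeys these members too. Finally, $\N\sm e'\sub y\cup y^*\in X_1$.

This completes the recursion. Every open $\omega$-cover of the final set $X_i$ contains a countable one, $\cU$, since $P(\N)$ is second countable.
At a step for $(i,\cU,f)$, the family $\cU$ was an $\omega$-cover of the current set.
All points of $X_i$ obey the pattern added there, and hence belong to almost all of the sets $U_k\in\cU$ chosen there.
Thus, $X_0$ and $X_1$ are $\gamma$ sets.

By (3), the set $\N\sm(x\cup y)$ is infinite for all $(x,y)\in X_0\x X_1$.
Its increasing enumeration $h_{x,y}\in\NN$ depends continuously on $(x,y)$.
For the pair $(x,y)$ added at a step for $f$, the set $x\cup y$ contains each interval $[a_k,b_k)$.
Therefore $h_{x,y}(a_k)\ge b_k>f(a_k)$ for all $k$.
The image of $X_0\x X_1$ is thus unbounded, and (H2) applies.
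\end{proof}

In the full Scheepers Diagram, the properties to which no path leads from $\sone(\Om,\Om)$ are $\gamma$, $\sone(\Ga,\Ga)$ and Hurewicz's property.
The first two imply the third. Theorems~\ref{thm:prod} and~\ref{thm:nonhur} therefore give a complete answer.

\begin{cor}[OCA$+$MA]
For a property $P$ in the Scheepers Diagram, the following assertions are equivalent.
\begin{enumerate}
\item Every product of two $\gamma$ sets has $P$.
\item Every finite product of Gerlits--Nagy sets has $P$.
\item $\sone(\Om,\Om)$ implies $P$.\qed
\end{enumerate}
\end{cor}

\section{Productively $\gamma$ sets of cardinality $\aleph_1$}\label{sec:small}

A space is \emph{productively $\gamma$} if its product with every $\gamma$~space is a $\gamma$~space.
Jordan~\cite{Jordan} proved that $X$ has this property whenever $\Cp(X)$ is productively \FU{}.
The uncountable examples in~\cite{Jordan, MTZ} are obtained in this way; see~\cite{SW} for further work on products of tower sets.
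Jordan also proved that $\Cp(X)$ is not productively \FU{} for any uncountable set of reals $X$ of cardinality less than $\fb$~\cite[Theorem 34]{Jordan}.

\begin{prob}[{Miller--Tsaban--Zdomskyy~\cite[Problem 2.13]{MTZ}}]\label{prob:mtz}
Can a set of reals $X$ be productively $\gamma$ while $\Cp(X)$ fails to be productively \FU{}?
\end{prob}

Since MA$_{\aleph_1}$ implies that $\fb>\aleph_1$, the following theorem gives a positive answer.

\begin{thm}[MA$_{\aleph_1}$]\label{thm:small}
Every set of reals of cardinality at most $\aleph_1$ is productively $\gamma$.
\end{thm}

Let $\cF$ be a filter on a countably infinite set, containing the cofinite sets.
It is \emph{\FU{} for finite sets}~\cite{GS} if the following holds.
Whenever $S$ is a family of nonempty finite sets and each member of $\cF$ contains a member of $S$,
there is a sequence $\seq{s_n}{n\in\N}$ in $S$ such that each member of $\cF$ contains almost all $s_n$.
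In this case, each finite set meets only finitely many $s_n$, and $\bigcup_ns_n$ is a \emph{pseudointersection} of $\cF$,
that is, an infinite set almost contained in each member of $\cF$.

The poset in the next proof is related to Kunen's poset for making a gap indestructible.

\begin{lem}[MA$_{\aleph_1}$]\label{lem:filter}
Let $\cF$ be a filter on $\N$ that is \FU{} for finite sets.
Let $\set{g_\alpha}{\alpha<\omega_1}$ be a family of subsets of $\N$, closed under finite intersections, each meeting every member of $\cF$.
Then $\cF\cup\set{g_\alpha}{\alpha<\omega_1}$ has a pseudointersection.
\end{lem}
\begin{proof}
Fix $\alpha<\omega_1$. Let $h_0\supseteq h_1\supseteq\cdots$ be members of the given family such that each $g_\beta$ with $\beta\le\alpha$ contains one of them.
Each member of $\cF$ contains a pair $\{n,m\}$ with $n<m\in h_n$.
Choose such pairs $\{n_k,m_k\}$ so that each member of $\cF$ contains almost all of them.
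Then $n_k$ tends to infinity, and $A_\alpha=\set{m_k}{k\in\N}$ is a pseudointersection of $\cF\cup\set{g_\beta}{\beta\le\alpha}$.

A \emph{condition} is a triple $p=(S_p,E_p,c_p)$, where $S_p$ is a finite family of nonempty finite subsets of $\N$,
$E_p$ is a finite subset of $\omega_1$, and $c_p$ is a finite partial function from $\omega_1\x\N$ to $\N$, such that:
\begin{quote}
if $\alpha\ne\beta$ and $c_p(\alpha,k)=c_p(\beta,k)$, then $(A_\alpha\cup A_\beta)\sm[0,k)$ contains a member of $S_p$.
\end{quote}
A condition $q$ \emph{extends} $p$ if each of its coordinates contains that of $p$,
and each member of $S_q\sm S_p$ meets $g_\delta$ for all $\delta\in E_p$.

\begin{claim}
This poset satisfies the countable chain condition.
\end{claim}
\begin{proof}
Let $p_\xi=(S_\xi,E_\xi,c_\xi)$, for $\xi<\omega_1$, be conditions.
The \emph{support} of $p_\xi$ consists of the ordinals that occur in $E_\xi$ or as first coordinates in the domain of $c_\xi$.
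After thinning out, we may assume the following.
All $S_\xi$ are equal to one family $S$.
The supports form a $\Delta$-system with root $r$, and the functions $c_\xi$ have the same restriction to $r\x\N$.
The rest of the support of $p_\xi$ is $\{\alpha^\xi_1,\dots,\alpha^\xi_m\}$, and it lies above the supports of all earlier conditions.
One number $k^*$ exceeds all second coordinates in the domains of the functions $c_\xi$.

For $u\in\N^m$, let $\xi(u)$ be the least $\xi$, if there is one, such that $u_i\in A_{\alpha^\xi_i}$ for all $i$.
Choose $\eta<\omega_1$ above all ordinals $\xi(u)$.
Each set $A_{\alpha^{\eta+1}_i}$ is almost contained in $\bigcap_{\delta\in E_\eta}g_\delta$.
Pick an element $u_i\ge k^*$ common to these two sets, for each $i$. Then $\xi=\xi(u)$ is defined, and $\xi<\eta$.
Next, pick elements $v_j\ge k^*$ in $A_{\alpha^\eta_j}\cap\bigcap_{\delta\in E_\xi}g_\delta$. Let
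\[q=\bigl(S\cup\set{\{u_i,v_j\}}{1\le i,j\le m},\ E_\xi\cup E_\eta,\ c_\xi\cup c_\eta\bigr).\]
A coincidence of values of $c_\xi\cup c_\eta$ that is not present in $c_\xi$ or in $c_\eta$ involves ordinals $\alpha^\xi_i$ and $\alpha^\eta_j$,
and the set $\{u_i,v_j\}$ takes care of it. Thus, $q$ is a condition.
The points $u_i$ show that $q$ extends $p_\eta$, and the points $v_j$ show that it extends $p_\xi$.
\end{proof}

Any condition can be extended by adding a given ordinal to $E_p$, or by adding a given pair to the domain of $c_p$, with an unused value.
A filter meeting these $\aleph_1$ dense sets gives a family $S=\bigcup_pS_p$ and a total function $c\colon\omega_1\x\N\to\N$.
Each $g_\delta$ meets all but finitely many members of $S$.

Let $x\in\cF$. There is $k$ such that $A_\alpha\sm[0,k)\sub x$ for uncountably many $\alpha$.
Two of these ordinals have the same value $c(\alpha,k)$. Hence $x$ contains a member of $S$.

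It follows that there is a sequence $\seq{s_n}{n\in\N}$ in $S$ such that each member of $\cF$ contains almost all $s_n$.
The set $A=\bigcup_ns_n$ is a pseudointersection of $\cF$, and $A\cap g_\delta$ is infinite for each $\delta$.
As $\fp>\aleph_1$, the sets $A\cap g_\delta$ have a common pseudointersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Y$ be a set of reals with $|Y|\le\aleph_1$, and let $Z$ be a $\gamma$~space.
It suffices to prove that the disjoint union $Z\sqcup Y$ is a $\gamma$~space~\cite[Corollary 2.2]{MTZ}.
Let $\cU$ be an open $\omega$-cover of $Z\sqcup Y$, and let $\cB$ be the countable family of finite unions of basic open subsets of $Y$.
For finite sets $G\sub Z$ and $H\sub Y$, and for $n\in\N$, define subsets of $\cB\x\N$ by
\begin{align*}
x(G,n)&=\set{(B,j)}{j\ge n\text{, and }G\cup B\sub U\text{ for some }U\in\cU},\\
g_H&=\set{(B,j)}{H\sub B}.
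\end{align*}
The sets $x(G,n)$ are a base for a filter $\cF$ that contains the cofinite sets.
The sets $g_H$ are closed under finite intersections. As $\cU$ is an $\omega$-cover, each of them meets every member of $\cF$.

We check that $\cF$ is \FU{} for finite sets. Let $S$ be as in the definition.
Let $\cV_n$ consist of all sets $Z\cap\bigcap_{(B,j)\in s}U_{B,j}$, where $s\in S$ and, for each $(B,j)\in s$, we have $j\ge n$ and $B\sub U_{B,j}\in\cU$.
Since each set $x(G,n)$ contains a member of $S$, the family $\cV_n$ is an open $\omega$-cover of $Z$.
Choose $V_n\in\cV_n$ so that each point of $Z$ is in almost all $V_n$, and let $s_n\in S$ be a set giving rise to $V_n$.
Then each set $x(G,m)$ contains almost all $s_n$.

By Lemma~\ref{lem:filter}, there is a bijectively enumerated pseudointersection $\set{(B_k,j_k)}{k\in\N}$ of $\cF$ and the sets $g_H$.
For each $n$, the family
\[\cU_n=\set{U\in\cU}{B_k\sub U\text{ for some }k\ge n}\]
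is an $\omega$-cover of $Z$. Choose $U_n\in\cU_n$ so that each point of $Z$ is in almost all $U_n$.
Each point of $Y$ is in almost all $B_k$, and hence in almost all $U_n$.
\end{proof}

The two sets with non-Menger product in~\cite[Theorem 3.2]{MTZ} are Borel $\gamma$ sets.
By Corollary~\ref{cor:equiv} and Theorem~\ref{thm:small}, forcing axioms lead to the opposite extreme.

\begin{cor}[OCA$+$MA]
Every Borel $\gamma$ set, and every set of reals all of whose subsets are $\gamma$ sets, is productively $\gamma$.\qed
\end{cor}

\begin{prob}
Assume PFA. Let $X$ be a $\gamma$ set whose product with every $\gamma$ set is Hurewicz. Must $X$ be productively $\gamma$?
\end{prob}

\section{$\Cp$ theory and \FU{} groups}\label{sec:cp}

A space is \emph{selectively separable} if, for all dense subsets $D_0,D_1,\dots$, there are finite sets $F_n\sub D_n$ with dense union.
It is \emph{R-separable} if the sets $F_n$ can be taken to be singletons.
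For a set of reals $X$, the space $\Cp(X)$ is R-separable if and only if $X$ satisfies $\sone(\Om,\Om)$~\cite[Theorem 13]{coc6}.

\begin{cor}[OCA$+$MA]\label{cor:cp}
Let $X_1,\dots,X_n$ be sets of reals such that the spaces $\Cp(X_i)$ are \FU{}.
Then $\Cp(X_1)\x\dots\x\Cp(X_n)$ is R-separable. This product need not be \FU{}, even when $n=2$.
\end{cor}
\begin{proof}
The product is $\Cp(X_1\sqcup\dots\sqcup X_n)$. The disjoint union is a Gerlits--Nagy set, and Theorem~\ref{thm:prod} applies.
For the last assertion, use the sets of Theorem~\ref{thm:nonhur}. Their disjoint union is not a $\gamma$~space, since their product is not.
\end{proof}

Barman and Dow~\cite{BD} proved that, under PFA, the product of two countable \FU{} spaces is selectively separable.
In~\cite[Section 6]{MTZ}, this theorem is quoted for arbitrary finite products.
That version is false, and thus Corollary~\ref{cor:cp} reflects a special feature of function spaces.
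The coloring poset below comes from the work of Avil\'es and Todor\v{c}evi\'c on triple gaps~\cite{AT}.

\begin{thm}[MA]\label{thm:three}
There are three countable abelian \FU{} topological groups whose product is not selectively separable.
\end{thm}
\begin{proof}
Let $N=\N\x\N$, with columns $C_m=\{m\}\x\N$. For $f\in\NN$, let $L_f=\set{(m,n)}{n\le f(m)}$.
In a recursion of length $\fc$, we enlarge ideals $\cI_i$ on $N$ and families $\cA_i\sub P(N)$, for $i<3$.
We begin with the ideal of finite sets and with $\cA_i=\emptyset$, and take unions at limit stages.
Each step adds at most one generator to each ideal and at most one set to each family. We maintain the following conditions.
\begin{enumerate}
\item Each member of $\cA_i$ is almost disjoint from all members of $\cI_i$, and belongs to $\cI_j$ for $j\ne i$.
\item No column belongs to the ideal $\cI$ generated by $\cI_0\cup\cI_1\cup\cI_2$.
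\end{enumerate}
By (1), members of distinct families $\cA_i$ are almost disjoint. There are $\fc$ steps of each of two kinds.

\emph{The step for a pair $(i,S)$, where $S$ is a family of nonempty finite subsets of $N$.}
Do nothing unless each member of $\cI_i$ is disjoint from some member of $S$.
In that case, as $\fp=\fc$, there are pairwise disjoint sets $s_k\in S$ such that each member of $\cI_i$ meets only finitely many of them.
There are also infinite sets $P_m\sub C_m$ that are almost disjoint from all members of $\cI$.
Thin out the sequence of sets $s_k$ so that its union $A$ omits infinitely many points of each $P_m$.
Add $A$ to $\cA_i$, and to $\cI_j$ for both $j\ne i$.
The members of $\cA_j$ lie in $\cI_i$, and are thus almost disjoint from $A$. Hence (1) is preserved.
The sets $P_m$ show that (2) is preserved.

\emph{The step for a function $f$.}
Consider the quadruples $(c,B_0,B_1,B_2)$, where $c$ maps a finite subset of $L_f$ to $\{0,1,2\}$,
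each $B_i$ is a finite union of members of $\cA_i$, and $c$ is defined on $L_f\cap B_i\cap B_j$ whenever $i\ne j$.
An extension enlarges all coordinates, and does not give the color $i$ to a newly colored point of the old set $B_i$.
A condition forbids at most one color at each uncolored point.
Thus, two conditions with the same $c$ leave a color available at every point.
They have a common extension, obtained by coloring the finitely many points in the new pairwise intersections.
So the poset is $\sigma$-linked. Similarly, any condition can be extended to color a given point, or to include a given member of $\cA_i$ in $B_i$.
By MA, there is a partition $L_f=x_0\cup x_1\cup x_2$ with $x_i$ almost disjoint from all members of $\cA_i$.
Add $x_i$ to $\cI_i$. This preserves (1), and it preserves (2) because $L_f$ has finite intersection with each column.

Let $G_i$ be the group of finite subsets of $N$ under symmetric difference.
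Take the subgroups $V_x=\set{a}{a\cap x=\emptyset}$, for $x$ in the final ideal $\cI_i$, as a local base at $\emptyset$.
This is a Hausdorff group topology.
If $\emptyset\in\overline{S}\sm S$, then the step for $(i,S)$ produced pairwise disjoint sets $s_k\in S$ whose union is in $\cA_i$.
By (1), they converge to $\emptyset$. Thus, $G_i$ is \FU{}. Let
\[D_m=\set{(a_0,a_1,a_2)\in G_0\x G_1\x G_2}{a_0\cap a_1\cap a_2\cap C_m\ne\emptyset}.\]
This set is dense. Indeed, given $a_i\in G_i$ and $x_i\in\cI_i$, condition (2) provides a point of $C_m$ outside $x_0\cup x_1\cup x_2$,
and we may add that point to all three sets $a_i$.

Let $F_m\sub D_m$ be finite sets. There is $f$ such that $a_0\cap a_1\cap a_2$ meets $L_f$ for every triple in $\bigcup_mF_m$.
Let $L_f=x_0\cup x_1\cup x_2$ be the partition from the step for $f$.
Then $\bigcup_mF_m$ is disjoint from the nonempty open set $V_{x_0}\x V_{x_1}\x V_{x_2}$.
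\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A. Avil\'es, S. Todor\v{c}evi\'c, \emph{Multiple gaps}, Fundamenta Mathematicae \textbf{213} (2011), 15--42.

\bibitem{BD} D. Barman, A. Dow, \emph{Proper forcing axiom and selective separability}, Topology and its Applications \textbf{159} (2012), 806--813.

\bibitem{BarJu} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bes} A. Besicovitch, \emph{Concentrated and rarified sets of points}, Acta Mathematica \textbf{62} (1934), 289--300.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Brendle} J. Brendle, \emph{Generic constructions of small sets of reals}, Topology and its Applications \textbf{71} (1996), 125--147.

\bibitem{GM} F. Galvin, A. Miller, \emph{$\gamma$-sets and other singular sets of real numbers}, Topology and its Applications \textbf{17} (1984), 145--155.

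\bibitem{GN} J. Gerlits, Zs. Nagy, \emph{Some properties of $C(X)$, I}, Topology and its Applications \textbf{14} (1982), 151--161.

\bibitem{GS} G. Gruenhage, P. Szeptycki, \emph{Fr\'echet--Urysohn for finite sets}, Topology and its Applications \textbf{151} (2005), 238--259.

\bibitem{Jordan} F. Jordan, \emph{Productive local properties of function spaces}, Topology and its Applications \textbf{154} (2007), 870--883.

\bibitem{JMSS} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology and its Applications \textbf{73} (1996), 241--266.

\bibitem{Miller} A. Miller, \emph{A nonhereditary Borel-cover $\gamma$-set}, Real Analysis Exchange \textbf{29} (2003/04), 601--606.

\bibitem{MTZ} A. Miller, B. Tsaban, L. Zdomskyy, \emph{Selective covering properties of product spaces, II: $\gamma$ spaces}, Transactions of the American Mathematical Society \textbf{368} (2016), 2865--2889.

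\bibitem{NSW} A. Nowik, M. Scheepers, T. Weiss, \emph{The algebraic sum of sets of real numbers with strong measure zero sets}, Journal of Symbolic Logic \textbf{63} (1998), 301--324.

\bibitem{PR} J. Pawlikowski, I. Rec\l{}aw, \emph{Parametrized Cicho\'n's diagram and small sets}, Fundamenta Mathematicae \textbf{147} (1995), 135--155.

\bibitem{RZLaver} D. Repov\v{s}, L. Zdomskyy, \emph{Products of Hurewicz spaces in the Laver model}, Bulletin of Symbolic Logic \textbf{23} (2017), 324--333.

\bibitem{RZgamma} D. Repov\v{s}, L. Zdomskyy, \emph{Preservation of $\gamma$-spaces and covering properties of products}, Proceedings of the American Mathematical Society \textbf{147} (2019), 4979--4985.

\bibitem{Sakai} M. Sakai, \emph{Property $C''$ and function spaces}, Proceedings of the American Mathematical Society \textbf{104} (1988), 917--919.

\bibitem{coc6} M. Scheepers, \emph{Combinatorics of open covers VI: Selectors for sequences of dense sets}, Quaestiones Mathematicae \textbf{22} (1999), 109--130.

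\bibitem{SW} P. Szewczak, M. W\l{}udecka, \emph{Unbounded towers and products}, Annals of Pure and Applied Logic \textbf{172} (2021), 102900.

\bibitem{Tod89} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemporary Mathematics 84, American Mathematical Society, 1989.

\bibitem{ZMiller} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Advances in Mathematics \textbf{335} (2018), 170--179.

\bibitem{ZSurvey} L. Zdomskyy, \emph{Selection principles in the Laver, Miller, and Sacks models}, arXiv:1911.04480.

\bibitem{Zin} O. Zindulka, \emph{Strong measure zero and meager-additive sets through the prism of fractal measures}, Commentationes Mathematicae Universitatis Carolinae \textbf{60} (2019), 131--155.

\end{thebibliography}

\end{document}
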